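\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathbb{R}_{\max}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Computing minimal representations of tropical polyhedra in output-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tropical polyhedral cone can be described by generators or by half-spaces, and the tropical convex hull problem is to compute either description from the other. We solve this problem, in both directions and in arbitrary dimension, in time polynomial in the total size $N$ of the input and of the minimal output, when the input is in general position. More generally, the time is $N^{O(\delta+1)}$, where the degeneracy $\delta$ counts independent cycles of ties in the input. In particular, this computes the minimal external representation of Allamigeon and Katz. The algorithms rest on an exchange property of extreme vectors and on a pivoting operation between apices of half-spaces. A recent theorem of Babin implies that the dependence on $\delta$ cannot be removed unless $\mathsf{P}=\mathsf{NP}$. We also show that enumerating the extreme rays of a lift, or those of the polar cones, may take exponential time on inputs in general position whose output is small.
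\end{abstract}

\maketitle

\section{Introduction}

Tropical convexity is the theory of convex sets over the max-plus semiring $\Rm:=\R\cup\{-\infty\}$, in which the maximum acts as the sum and the usual sum acts as the product. For $x,y\in\Rm^n$ and $\lambda\in\Rm$, we write $x\oplus y$ for the component-wise maximum, and $\lambda+x$ for the vector with entries $\lambda+x_i$, where $i\in[n]:=\{1,\dots,n\}$. A \emph{tropical cone} is a subset of $\Rm^n$ stable under these two operations. It is \emph{polyhedral} if it is generated by finitely many vectors, and \emph{real polyhedral} if these can be taken in $\R^n$. Real polyhedral cones are the tropical polytopes of Develin and Sturmfels~\cite{DS04}.

Polyhedral cones are also the solution sets of finite systems of inequalities~\cite{GK11}
\begin{equation}\label{eq:system}
f_k(x):=\max_{i\in I_k}(c_{ki}+x_i)\;\geq\; g_k(x):=\max_{j\in J_k}(c_{kj}+x_j)\qquad(k\in[m]).
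\end{equation}
Here $I_k$ and $J_k$ are disjoint subsets of $[n]$, and $c_{ki}$ is real for $i\in I_k\cup J_k$ and $-\infty$ otherwise. Each \emph{row} $k$ defines a \emph{tropical half-space}. We also allow some rows to be equations $f_k(x)=g_k(x)$.

Both descriptions have a minimal form. The minimal generating set consists of the extreme vectors~\cite{GK07,BSS07}. For real polyhedral cones, Allamigeon and Katz~\cite{AK13} proved that the minimal representation by half-spaces is essentially unique. The \emph{tropical convex hull problem} asks to compute one of these minimal forms from the other description. The output can be exponentially large, so one looks for \emph{output-polynomial} algorithms, whose running time is polynomial in the total size of the input and the output.

This problem goes back to the elimination method of Butkovi\v{c} and Heged\"us~\cite{BH84} for two-sided systems of equations. It was raised for tropical polytopes by Develin and Yu~\cite{DY07} and discussed by Joswig~\cite{Jos09}. The standard way to find the extreme vectors is the tropical double description method of Allamigeon, Gaubert and Goubault~\cite{AGG10,AGG13}, whose cost depends on the size of intermediate cones. In the other direction, Allamigeon, Gaubert and Katz~\cite{AGK11b} enumerate the extreme vectors of the polar cone in incremental quasi-polynomial time, after which the superfluous half-spaces have to be discarded. Generic monomial ideals, which correspond to special tropical cones~\cite{JL20}, can be decomposed by traversing their Scarf complex~\cite{BPS98}.

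For ordinary polytopes in general position, output-polynomial algorithms have long been available~\cite{Dye83,AF92}. They walk along the edges from vertex to vertex. The corresponding tropical walk~\cite{ABGJ15} visits points which are usually not extreme, and these may outnumber the extreme vectors exponentially (Section~\ref{sec:limits}). To our knowledge, no output-polynomial algorithm was known for tropical polyhedra in general position, in either direction.

We give such algorithms, and extend them to all inputs of bounded degeneracy. To define this parameter, fix a point $x$ and join each generator, or each row which is tight at $x$, to the coordinates where the relevant maximum is attained. The \emph{degeneracy} is the largest number of independent cycles in one of these bipartite graphs (Definition~\ref{def:degeneracy}). It is zero when the generators, or the rows, are in general position.

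\begin{theorem}\label{th:main}
There are algorithms for the following tasks.
\begin{enumerate}[label=(\roman*)]
\item\label{main:VH} Given $\delta$ and $p$ vectors of $\R^n$ of degeneracy at most $\delta$, represent the cone which they generate by the least possible number $h$ of half-spaces, in $(p+n+h)^{O(\delta+1)}$ operations.
\item\label{main:HV} Given a system of $m$ inequalities and equations in $n$ variables of degeneracy $\delta$, and a solution of maximal support, compute the $q$ extreme vectors of its solution set in $(m+n+q)^{O(\delta+1)}$ operations.
\end{enumerate}
\end{theorem}

The operations counted are additions, subtractions and comparisons. On rational inputs, all the numbers involved have polynomial size. The initial solution in~\ref{main:HV} is obtained by solving one mean payoff game~\cite{AkGG12}. Some such step is unavoidable, since deciding whether $q>0$ is equivalent to solving these games. Polynomial algorithms for them have recently been announced, see for instance~\cite{LXF26}, but our proofs do not use them.

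For generators in general position, we describe the minimal external representation explicitly and list it with polynomial delay (Theorem~\ref{th:generic}). For real cones, the assumption in~\ref{main:HV} may be put on the output instead of the input (Corollary~\ref{cor:output}). Some assumption is needed: it follows from work of Babin on Horn formulas~\cite{Bab26} that neither task admits an output-polynomial algorithm for all inputs, unless $\mathsf P=\mathsf{NP}$.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the results that we use and defines degeneracy. Section~\ref{sec:HV} proves Theorem~\ref{th:main}\ref{main:HV}. Its key step is Theorem~\ref{th:exchange}: in the non-degenerate case, a list of extreme vectors is complete as soon as the cone it generates contains one interior point and certain combinations of \emph{two} members of the list. Section~\ref{sec:VH} proves Theorem~\ref{th:main}\ref{main:VH}. We introduce special points of the cone, called peaks, and show that there are at most $nh$ of them, that they are connected by pivots, and that they determine an external representation. Section~\ref{sec:limits} examines the earlier methods and the role of degeneracy.

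\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions in tropical convexity}

We assume $n\geq2$. The \emph{support} $\supp(x)$ is the set of indices of the finite entries of $x$. For $U\subset[n]$, we denote by $\chi_U\in\{0,1\}^n$ the ordinary indicator vector, so that $x+\eta\chi_U$ is obtained by raising the coordinates in $U$ by $\eta$. The words ``for small $\eta$'' mean ``for all sufficiently small $\eta>0$''. Polyhedral cones are closed in $\Rm^n$.

\subsubsection*{Extreme vectors}
A vector $x$ of a polyhedral cone $\CC$ is \emph{extreme of type $r$} if $x_r$ is finite and $x$ is minimal, for the component-wise order, in $\{y\in\CC\mid y_r=x_r\}$. The extreme vectors of $\CC$ are those which are extreme of some type, and we count them up to adding a scalar. If $y\in\CC$ and $r\in\supp(y)$, there is an extreme vector $x$ of type $r$ with $x\leq y$ and $x_r=y_r$. A subset of $\CC$ generates $\CC$ if, and only if, it contains all the extreme vectors. See~\cite{GK07,BSS07} for these facts.

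\subsubsection*{Half-spaces and types}
For $a\in\R^n$ and a non-empty proper subset $I$ of $[n]$, the half-space with \emph{apex} $a$ and \emph{sectors} $I$ is
\[
\HH(a,I):=\bigl\{x\in\Rm^n\mid \max_{i\in I}(x_i-a_i)\geq\max_{j\notin I}(x_j-a_j)\bigr\}.
\]
Let $\CC$ be generated by $v^1,\dots,v^p\in\R^n$. The sets
\[
E_s(a):=\argmax_{i\in[n]}\,(v^s_i-a_i)\qquad(s\in[p])
\]
encode the type of $a$ in the sense of~\cite{DS}. The greatest vector $\lambda+v^s$ lying below $a$ agrees with $a$ exactly on $E_s(a)$. The following properties are then immediate.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $a\in\CC$ if, and only if, the sets $E_s(a)$ cover $[n]$.
\item\label{T2} $\CC\subset\HH(a,[n]\setminus Z)$ if, and only if, no $E_s(a)$ is contained in $Z$.
\item\label{T3} For small $\eta$, the set $E_s(a+\eta\chi_U)$ is $E_s(a)\setminus U$ if this is non-empty, and $E_s(a)$ otherwise.
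\item\label{T4} If $a\in\CC$ and $U$ is a union of sets $E_s(a)$, then $a+\eta\chi_U\in\CC$ for small $\eta$.
\end{enumerate}

\subsection{External representations}

An \emph{external representation} of a cone is a finite set of half-spaces whose intersection is the cone. It is \emph{non-redundant} if no proper subset has this property. We use the following results.

\begin{theorem}[{\cite[Theorem~1, Sections~2.3 and~3]{AK13}}]\label{th:AK}
Let $\CC$ be a real polyhedral cone.
\begin{enumerate}[label=(\roman*)]
\item Any half-space containing $\CC$ contains a half-space $\HH(a,I)\supset\CC$ with $a\in\CC$.
\item All the non-redundant external representations of $\CC$ with apices in $\CC$ have the same cardinality $h$.
\item\label{AK:test} If $a$ belongs to every half-space of a finite set $\Gamma$, one can decide in time $O(n|\Gamma|)$ whether $\HH(a,I)$ contains the intersection of the members of $\Gamma$.
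\end{enumerate}
\end{theorem}

By the first two statements, $h$ is the least cardinality of an external representation of $\CC$.

\subsection{Degeneracy and general position}

The \emph{cycle rank} of a graph is its number of edges, minus its number of nodes, plus its number of connected components. It vanishes exactly for forests, and it does not increase when passing to a subgraph.

Row $k$ is \emph{active} at $x$ if $f_k(x)=g_k(x)>-\infty$. Its \emph{maximizers} are then the indices $i$ for which $c_{ki}+x_i$ equals this value. They are \emph{left} or \emph{right} maximizers according to whether they lie in $I_k$ or in $J_k$.

\begin{definition}\label{def:degeneracy}
For a solution $x$ of a system, let $G(x)$ be the bipartite graph on $\supp(x)$ and the active rows, in which each row is joined to its maximizers. An equation counts as a single row. The \emph{degeneracy} of the system is the greatest cycle rank of $G(x)$ over all solutions $x$. A system of inequalities of degeneracy zero is \emph{simple}.

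The \emph{degeneracy} of $v^1,\dots,v^p\in\R^n$ is the greatest cycle rank, over $a\in\R^n$, of the \emph{type graph} of $a$, which joins each $s\in[p]$ to the elements of $E_s(a)$.
\end{definition}

A matrix is in \emph{general position} if no square submatrix has two permutations of maximal, finite weight~\cite{RGST05,ABGJ15}. If $(c_{ki})$ is in general position, the degeneracy is zero. Indeed, consider the submatrix indexed by the nodes of a cycle of $G(x)$. Since $c_{ki}\leq f_k(x)-x_i$, every permutation has weight at most $\sum_k f_k(x)-\sum_i x_i$, and both perfect matchings of the cycle attain this bound. The same argument applies to generators.

\section{From half-spaces to extreme vectors}\label{sec:HV}

In this section $\CC$ is the solution set of~\eqref{eq:system}. Until Section~\ref{subsec:perturb}, all the rows are inequalities.

\subsection{Descending to an extreme vector}

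A set $T\subset\supp(x)$ is \emph{admissible} at $x\in\CC$ if $x+\eta\chi_T\in\CC$ for small $\eta$. Equivalently, every active row with a right maximizer in $T$ has a left maximizer in $T$. Every set has a greatest admissible subset. It is found in $O(mn)$ operations by repeatedly deleting the right maximizers of the active rows which have no left maximizer remaining.

\begin{lemma}\label{lem:descent}
Given $y\in\CC$ and $r\in\supp(y)$, one can compute in $O(mn^3)$ operations an extreme vector $x$ of type $r$ such that $x\leq y$ and $x_r=y_r$.
\end{lemma}

\begin{proof}
Let $x^1:=y$ and $T_0:=\{r\}$. At step $t\geq1$, choose a minimal set $T_t\supset T_{t-1}$ admissible at $x^t$. To do so, start from $\supp(x^t)$ and try to remove each index in turn, passing to the greatest admissible subset. Then lower all the coordinates outside $T_t$ by the greatest $\theta\in(0,+\infty]$ for which the result $x^{t+1}$ is in $\CC$. Explicitly, let $\bar x$ be $x^t$ with these coordinates set to $-\infty$. Then $\theta$ is the minimum of $f_k(x^t)-g_k(\bar x)$ over the rows violated by $\bar x$. If $\theta=+\infty$, return $x:=\bar x$. Otherwise $T_t$ is not admissible at $x^{t+1}$, so that $T_{t+1}\supsetneq T_t$. There are thus at most $n$ steps, each of cost $O(mn^2)$.

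Let $z\in\CC$ satisfy $z\leq x$ and $z_r=x_r$. We show by induction that $z$ agrees with $x$ on $T_t$. The set $T':=\{i\in T_t\mid z_i=x_i\}$ contains $T_{t-1}$ by the induction hypothesis. We have $z_i=x^t_i$ on $T'$, and $z_i<x^t_i$ on the rest of $\supp(x^t)$. Hence $x^t+\eta\chi_{T'}=x^t\oplus(\eta+z)\in\CC$ for small $\eta$, and the minimality of $T_t$ gives $T'=T_t$. The last set $T_t$ is $\supp(x)$, so $z=x$.
\end{proof}

By \emph{decomposing} $y$ we mean applying Lemma~\ref{lem:descent} for all $r\in\supp(y)$. This writes $y$ as the tropical sum of at most $n$ extreme vectors.

\subsection{The exchange property of simple systems}

We say that a row \emph{holds} $i$ at $x$ if it is active and $i$ is its only left maximizer. If no row holds $i\in\supp(x)$, then $x_i$ can be slightly lowered without leaving $\CC$.

\begin{lemma}\label{lem:tree}
Let $x$ be extreme of type $r$ for a simple system. Then $G(x)$ is a tree in which every row has degree two. No row holds $r$. Every other $i\in\supp(x)$ is held by exactly one row, namely the first one on the path from $i$ to $r$.
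\end{lemma}

\begin{proof}
Let $\ell$ be the number of active rows and $d:=|\supp(x)|$. Each active row has degree at least two and $G(x)$ is a forest, so its number of edges lies between $2\ell$ and $\ell+d-1$. Thus $\ell\leq d-1$. By minimality of $x$, each $i\neq r$ in $\supp(x)$ is held by a row, and a row holds at most one index. Hence $\ell=d-1$, all these bounds are attained, and holding is a bijection from the active rows to $\supp(x)\setminus\{r\}$. Moving repeatedly from an index to the right maximizer of the row which holds it never backtracks in the tree, and so leads to $r$.
\end{proof}

Let $x$ be an extreme vector of a simple system and $i\in\supp(x)$. Denote by $x^{(i)}$ the vector obtained by lowering $x_i$ to the least value in $\Rm$ for which all the rows that do not hold $i$ remain satisfied. This value is smaller than $x_i$. If no row holds $i$, then $x^{(i)}\in\CC$, and we call it an \emph{exchange} of $x$. If row $k$ holds $i$, and $v\in\CC$ satisfies $f_k(v)>-\infty$, we call
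\begin{equation}\label{eq:exchange}
y:=x^{(i)}\oplus(\mu+v),\qquad\text{where }\mu:=f_k(x)-f_k(v),
\end{equation}
an \emph{exchange of $x$ with $v$}. It belongs to $\CC$. Indeed, both terms satisfy the rows other than $k$, while $f_k(y)\geq f_k(\mu+v)=f_k(x)$, and this number bounds both $g_k(x^{(i)})$ and $g_k(\mu+v)$.

Formula~\eqref{eq:exchange} is the combination used in the double description method~\cite{AGG10}, applied here only next to extreme vectors of the final cone. The next theorem shows that this is enough. A solution is \emph{strict} if it lies in $\R^n$ and no row is active at it.

\begin{theorem}\label{th:exchange}
Let $V$ be a set of extreme vectors of a simple system, and let $\QQ$ be the cone generated by $V$. Suppose that $\QQ$ contains a strict solution and all the exchanges formed from members of $V$. Then $\QQ=\CC$.
\end{theorem}

\begin{proof}
Let $S$ be the set of strict solutions. We first prove that every $a\in\QQ\cap S$ is an interior point of $\QQ$. Add to each $x\in V$ the greatest scalar for which $x\leq a$, and let $E(x):=\{j\mid x_j=a_j\}$. Since $a\in\QQ$, we have $a=\bigoplus_{x\in V}x$.

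Fix $r\in[n]$, and choose $x\in V$ with $r\in E(x)$ and $|E(x)|$ as small as possible. We claim that $E(x)=\{r\}$. Suppose that $E(x)$ contains some $i\neq r$. If no row holds $i$ at $x$, put $y:=x^{(i)}$. If row $k$ holds $i$, take $v\in V$ with $f_k(v)=f_k(a)$, and define $y$ by~\eqref{eq:exchange}. As $a$ is strict,
\[
f_k(x)=g_k(x)\leq g_k(a)<f_k(a)=f_k(v),
\]
so that $\mu<0$, and $\mu+v$ is below $a$ strictly in every coordinate. In both cases $y\leq a$, with equality exactly on $E(x)\setminus\{i\}$. By hypothesis $y\in\QQ$, so there are $x'\in V$ and $\lambda$ such that $\lambda+x'\leq y$ and $\lambda+x'_r=y_r=a_r$. Then $\lambda=0$ and $r\in E(x')\subset E(x)\setminus\{i\}$, contrary to the choice of $x$. This proves the claim.

If $z$ is close to $a$, the vector $(z_r-a_r)+x$ therefore lies below $z$ and agrees with it at $r$. Since $r$ was arbitrary, $z\in\QQ$.

The non-empty set $\QQ\cap S$ is consequently open and closed in $S$. Now $S$ is connected, because it contains $(\lambda+x)\oplus(\mu+y)$ whenever $x,y\in S$ and $\lambda,\mu\in\R$. Hence $S\subset\QQ$.

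It remains to check that $S$ is dense in $\CC$. Any $x\in\CC$ is the limit of the finite vectors $x\oplus(\lambda+a)$ as $\lambda\to-\infty$, so we may assume $x\in\R^n$. As $G(x)$ is a forest, we can assign numbers $\nu$ to its nodes so that $\nu_i=\nu_k+1$ when $i$ is a left maximizer of row $k$, and $\nu_i=\nu_k$ when it is a right maximizer. Then $(x_i+\eta\nu_i)_{i\in[n]}$ is strict for small $\eta$.
\end{proof}

\begin{corollary}\label{cor:simple}
Given a simple system and a strict solution, the $q$ extreme vectors can be computed in $O(q^2n^3(mn^2+\log q))$ operations.
\end{corollary}

\begin{proof}
Initialize $V$ by decomposing the strict solution. Decompose every exchange formed from members of $V$, and add the results to $V$, until nothing new appears. Then $V$ is complete by Theorem~\ref{th:exchange}. There are at most $q^2n$ exchanges. Each requires at most $n$ applications of Lemma~\ref{lem:descent}, and as many searches in $V$.
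\end{proof}

\subsection{Proof of Theorem~\ref{th:main}\ref{main:HV}}\label{subsec:perturb}

Consider now a system of inequalities and equations of degeneracy $\delta$. After deleting the variables outside the support of the given solution, we may assume that this solution is finite.

Replace each equation by two opposite inequalities. Number the finite coefficients of the resulting system $1,2,\dots$, and change the $\ell$th one by $+\epsilon^\ell$ if it is on the left-hand side, and by $-\epsilon^\ell$ otherwise. For small $\epsilon$, the new system is in general position, hence simple. Its solution set $\widetilde\CC$ contains $\CC$, and the given solution is strict for it. The two inequalities coming from an equation are never active together. We apply Corollary~\ref{cor:simple} with $\epsilon$ treated as a formal infinitesimal, which costs a polynomial factor and reproduces the computation for all small real $\epsilon$.

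Let $\tilde x$ be extreme of type $r$ in $\widetilde\CC$, with $\tilde x_r=0$, and let $T$ be its tree. By Lemma~\ref{lem:tree}, each finite entry of $\tilde x$ is a sum of fewer than $n$ differences of perturbed coefficients. These entries thus belong to a finite set of polynomials in $\epsilon$. Setting $\epsilon=0$ gives a vector $x\in\CC$ with the same support, which we call the \emph{limit} of $\tilde x$, and $T$ is a subgraph of $G(x)$.

The limits generate $\CC$. Indeed, if $z\in\CC$ and $z_r=0$, then for each small $\epsilon$ some $\tilde x$ of type $r$ lies below $z$, and hence so does some limit $x$ with $x_r=0$. The extreme vectors of $\CC$ are therefore among the limits, and Lemma~\ref{lem:descent} recognizes them. We only have to show that $\widetilde\CC$ has $(m+n+q)^{O(\delta+1)}$ extreme vectors.

We first count the limits. Orient the equations occurring in $T$ as in the perturbed system. Call a row of $T$ \emph{loose} if it has a second left maximizer at $x$. Each loose row provides an edge of $G(x)$ which is not in $T$ and joins two nodes of $T$, so there are $\ell\leq\delta$ loose rows. Removing them splits $T$ into subtrees $T_0,\dots,T_\ell$. Let $r_t$ be the node of $T_t$ nearest to $r$, and number the subtrees by increasing distance from $r$. Choose an extreme vector $w^t$ of $\CC$ such that $w^t\leq x$, with equality at $r_t$. If $w^t$ agrees with $x$ at a right maximizer of a row of $T$ which is not loose, it must agree with $x$ at the left maximizer, in order to satisfy this row. Hence $w^t$ agrees with $x$ on $T_t$, and
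\[
x=w^0\oplus\dots\oplus w^\ell .
\]
For $t\geq1$, let $k$ be the loose row preceding $r_t$ in $T$, and $j$ its other neighbor in $T$. Then $x_{r_t}=x_j+c_{kj}-c_{kr_t}$, and $x_j$ is the $j$th entry of $w^0\oplus\dots\oplus w^{t-1}$. This fixes the scaling of $w^t$. So $x$ is determined by at most $\delta+1$ choices of an extreme vector of $\CC$, a row and two indices, and there are at most $(qmn^2+1)^{\delta+1}$ limits.

Finally, $\tilde x$ is determined by $r$ and $T$. Attaching the other active rows to $T$ as leaves gives a spanning tree of $G(x)$, from which $T$ can be recovered. A spanning tree omits at most $\delta$ of the at most $mn$ edges of $G(x)$. Thus each limit comes from at most $n(mn+1)^\delta$ extreme vectors of $\widetilde\CC$, and the proof is complete.\qed

\section{From generators to non-redundant half-spaces}\label{sec:VH}

In this section $\CC$ is generated by vectors $v^1,\dots,v^p\in\R^n$ of degeneracy at most $\delta$.

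\subsection{Peaks}

Fix $r\in[n]$, and let $u^s:=-v^s_r+v^s$. We identify the vectors of $\R^n$ whose $r$th entry is zero with the elements of $\R^{[n]\setminus\{r\}}$. Let $\CC_r$ be the set of finite vectors of the cone generated by $u^1,\dots,u^p$ in the latter space. For $x\in\R^{[n]\setminus\{r\}}$, define
\[
\lambda_s(x):=\min_{i\neq r}(x_i-u^s_i),\qquad
A_s(x):=\argmin_{i\neq r}\,(x_i-u^s_i),\qquad
\pi(x):=\bigoplus_{s\in[p]}(\lambda_s(x)+u^s).
\]
Then $\pi(x)$ is the greatest element of $\CC_r$ below $x$.

\begin{definition}
The vector $x$ is \emph{free} if $\lambda_s(x)\leq0$ for all $s$, that is, if for each $s$ there is $i\neq r$ with $x_i\leq u^s_i$. A \emph{peak of type $r$} is a maximal free element of $\CC_r$.
\end{definition}

Peaks can be viewed as weighted analogues of the critical circuits of an antimatroid~\cite{KLS91}. A vector below a free vector is free, and $x$ is free exactly when $\CC\subset\HH(x,[n]\setminus\{r\})$. For a free vector $x$,
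\begin{equation}\label{eq:EA}
E_s(x)=A_s(x)\cup\{r\}\ \text{ if }\lambda_s(x)=0,\qquad E_s(x)=A_s(x)\ \text{ otherwise}.
\end{equation}
If $b$ is a peak, then $\lambda_s(b)=0$ for some $s$, as otherwise $\eta+b$ would be free for small $\eta$. It follows from~\ref{T1} that $b\in\CC$.

\begin{lemma}\label{lem:ascent}
Let $x\in\CC_r$ be free. For each $s\in[p]$ in turn, in any order, replace $x$ by $x\oplus(\lambda+u^s)$, with the greatest $\lambda$ for which this vector is free. The result is a peak, obtained in $O(p^2n)$ operations.
\end{lemma}

\begin{proof}
The required scalar is $\lambda=\min_t\max\{u^t_i-u^s_i\mid i\neq r,\ x_i\leq u^t_i\}$. Let $b$ be the result, and let $b'\geq b$ be a free element of $\CC_r$. When $s$ was processed, $x\oplus(\lambda_s(b')+u^s)$ was below $b'$, hence free. Therefore $\lambda_s(b')+u^s\leq b$ for all $s$, and $b'=b$.
\end{proof}

We refer to this procedure as the \emph{ascent} from $x$. The next lemma relates the number of peaks to the size of the output.

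\begin{lemma}\label{lem:count}
Let $f_k\geq g_k$ be an inequality valid on $\CC$. There is at most one peak $b$ of type $r$ such that $b+\eta\chi_{\{r\}}$ violates it for small $\eta$. Consequently, $\CC$ has at most $h$ peaks of each type.
\end{lemma}

\begin{proof}
For such a peak, $r\in J_k$ and $f_k(b)=c_{kr}$. If $b'$ were another one, then $f_k(b\oplus b')=c_{kr}$. By maximality, $b\oplus b'$ is not free, so it exceeds some $u^s$ strictly in all the coordinates $i\neq r$. As $r\notin I_k$, we get $f_k(u^s)<c_{kr}\leq g_k(u^s)$, a contradiction. For the last statement, note that $b+\eta\chi_{\{r\}}$ lies outside $\HH(b,[n]\setminus\{r\})$, hence outside $\CC$. So it violates a member of every external representation.
\end{proof}

\subsection{Pivoting between peaks}

Given $w\in[p]$ and $i\neq r$, to \emph{cut} a vector $y$ at $(w,i)$ is to replace $y_i$ by $\min(y_i,u^w_i)$. Let $b$ be a peak and $s\in[p]$. For small $\eta$ we have $b\oplus(\lambda_s(b)+\eta+u^s)=b+\eta\chi_{A_s(b)}$, and the indices $w$ for which $\lambda_w$ is positive at this vector are those of
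\[
\Omega:=\{w\in[p]\mid\lambda_w(b)=0\text{ and }A_w(b)\subset A_s(b)\}.
\]
In the type graph of $b$, the generators in $\Omega\cup\{s\}$ and the coordinates in $A_s(b)$ induce a connected subgraph. By~\eqref{eq:EA}, the node $r$ lies outside it and is adjacent to all of $\Omega$. Hence $|\Omega|\leq\delta+1$.

A \emph{pivot} from $b$ is specified by $s$ and by a map $\kappa\colon\Omega\to[n]\setminus\{r\}$. Cut $b$ at $(w,\kappa(w))$ for all $w\in\Omega$, and let $y$ be the result. Then perform the ascent from $\pi(y)$, \emph{processing $s$ first}. There are at most $pn^{\delta+1}$ pivots from $b$.

\begin{theorem}\label{th:pivot}
Any peak of type $r$ can be reached from any other by a sequence of pivots.
\end{theorem}

\begin{proof}
Fix a peak $a$, and put $\Phi(b):=\sum_t\min(\lambda_t(a),\lambda_t(b))$. There are finitely many peaks, so it suffices to find, from each peak $b\neq a$, a pivot which increases $\Phi$.

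Since $a\not\leq b$, there is $s$ with $\lambda_s(a)>\lambda_s(b)$. Since $a$ is free, for each $w\in\Omega$ we can choose $\kappa(w)$ with $a_{\kappa(w)}\leq u^w_{\kappa(w)}$. Let $y$ be the cut vector and $b'$ the resulting peak. We have $y_i\geq\min(a_i,b_i)$ for all $i$, and therefore
\[
\lambda_t(b')\geq\lambda_t(y)\geq\min(\lambda_t(a),\lambda_t(b))\qquad\text{for all }t\in[p].
\]
We claim that $z:=\pi(y)\oplus(\lambda_s(b)+\eta+u^s)$ is free for small $\eta$. As $z\leq b+\eta\chi_{A_s(b)}$, only the indices $w\in\Omega$ need checking. For $\eta\leq\lambda_s(a)-\lambda_s(b)$ we have $z\leq y\oplus a$, and so $z_{\kappa(w)}\leq u^w_{\kappa(w)}$. This proves the claim. The first step of the ascent thus ensures $\lambda_s(b')>\lambda_s(b)$, and $\Phi(b')>\Phi(b)$.
\end{proof}

A first peak is given by the ascent from $\lambda+u^1$, with $\lambda$ so small that this vector is free. A search along pivots then lists all the peaks of type $r$, spending $(p+n)^{O(\delta+1)}$ operations and dictionary queries on each.

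\subsection{Leaving the cone}

We now show that the peaks, together with the $n$ vectors
\[
\sigma^i:=\bigoplus_{s\in[p]}(-v^s_i+v^s)\in\CC\qquad(i\in[n]),
\]
control all the ways of leaving $\CC$. The half-spaces $\HH(\sigma^i,\{i\})$ contain $\CC$, and are the cornered half-spaces of~\cite{Jos09}. If $a\in\CC$ and $i\in E_s(a)$ for all $s$, then $a=a_i+\sigma^i$.

Let $\DD\supset\CC$ be a tropical cone. An \emph{exit} from $\CC$ into $\DD$ is a pair $(a,Z)$, where $a\in\CC$ and $Z\subset[n]$ is non-empty, such that no $E_s(a)$ is contained in $Z$, and $a+\epsilon\chi_Z\in\DD$ for some $\epsilon>0$. The latter condition then holds for all smaller $\epsilon$, because $\DD$ is a cone containing $a$. By~\ref{T2}, these vectors lie outside $\CC$.

\begin{proposition}\label{prop:exit}
If $\DD\neq\CC$, there is an exit $(a,Z)$ of one of the following two forms:
\begin{enumerate}[label=(\alph*)]
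\item\label{exit:a} $a=\sigma^i$ for some $i\notin Z$;
\item\label{exit:b} $|Z|\leq\delta+1$ and, for some $r\in Z$, we have $a=\pi(y)$, where $y$ is obtained from a peak of type $r$ by at most $2\delta$ cuts.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Existence of an exit.} Take $x\in\DD\setminus\CC$. Replacing $x$ by $x\oplus(\lambda+v^1)$ with $\lambda$ very negative, we may assume $x\in\R^n$. Let $a$ be the greatest element of $\CC$ below $x$, let $\Delta:=\max_i(x_i-a_i)>0$, and let $Z$ be the set where this maximum is attained. Each $E_s(a)$ contains an index at which $a$ and $x$ agree, so it is not contained in $Z$. For small $\epsilon$ we have $a+\epsilon\chi_Z=a\oplus(\epsilon-\Delta+x)\in\DD$. Thus $(a,Z)$ is an exit.

\emph{Choice of the exit.} Take an exit $(a^0,Z)$ with $|Z|$ minimal. The vectors $a\in\CC$ such that $a\geq a^0$, with equality on $Z$, and $\CC\subset\HH(a,[n]\setminus Z)$ form a non-empty compact set. Let $a$ be a maximal element of this set. Then $(a,Z)$ is an exit, since $a+\epsilon\chi_Z=a\oplus(a^0+\epsilon\chi_Z)$. Write $E_s:=E_s(a)$ and $B_s:=E_s\setminus Z$, which is non-empty. We claim that
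\begin{equation}\label{eq:star}
\text{for all }s\in[p]\text{ and }j\in Z,\text{ there is }t\in[p]\text{ with }j\in E_t\text{ and }B_t\subset B_s.
\end{equation}
(This is a form of the quasi-closedness familiar from implicational bases~\cite{GD86}.)

Fix $s$, and let $U$ be the union of the sets $E_t$ contained in $Z\cup E_s$. We have to prove $Z\subset U$. First, $U$ meets $Z$. This is clear if $E_s$ meets $Z$. Otherwise, $a+\eta\chi_{E_s}$ belongs to $\CC$ by~\ref{T4} and agrees with $a$ on $Z$. By maximality of $a$, some $E_t(a+\eta\chi_{E_s})$ is contained in $Z$. By~\ref{T3}, this means that $E_t\setminus E_s$ is a non-empty subset of $Z$, so $U$ meets $Z$ again.

Now let $a':=a+\eta\chi_U\in\CC$ and $Z':=Z\setminus U$, with $\eta$ small. Then $a'+\eta\chi_{Z'}=a'\oplus(a+\eta\chi_Z)\in\DD$. No $E_t(a')$ is contained in $Z'$. Indeed, by~\ref{T3} this would make $E_t\setminus U$ a non-empty subset of $Z$, whereas $E_t\subset Z\cup U=Z\cup E_s$ implies $E_t\subset U$. So $(a',Z')$ is an exit if $Z'$ is non-empty. Since $|Z'|<|Z|$, it is empty, and~\eqref{eq:star} holds.

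\emph{The size of $Z$.} If the family $\{B_s\}$ has a single inclusion-minimal member, then any element $i$ of this member belongs to all the $E_s$. After subtracting $a_i$ from $a$, we are in case~\ref{exit:a}.

Otherwise, let $B\neq B'$ be two minimal members, and take $i\in B\setminus B'$ and $i'\in B'\setminus B$. By~\eqref{eq:star}, the generators $t$ with $B_t=B$ and the coordinates in $Z\cup\{i\}$ induce a connected subgraph of the type graph of $a$. The same holds for $B'$ and $i'$. These two subgraphs share no edge, and their common nodes are those of $Z$. Their union has cycle rank at least $|Z|-1$, and so $|Z|\leq\delta+1$.

\emph{The position of $a$.} Fix $r\in Z$ and normalize $a_r=0$. Then $a$ is a free element of $\CC_r$, so it lies below a peak $b$. Call $w\in[p]$ \emph{exceptional} if $E_w$ contains $r$ and another element of $Z$. If there are $e$ exceptional generators, they induce with $Z$ a graph with $e+|Z|$ nodes and at least $2e$ edges. Hence $e\leq\delta+|Z|-1\leq2\delta$. For each exceptional $w$, choose $i(w)\in B_w$, and note that $a_{i(w)}=u^w_{i(w)}$. Let $y$ be obtained by cutting $b$ at all the pairs $(w,i(w))$. Then $a\leq y\leq b$, so that $z:=\pi(y)$ is free and $z\geq a$.

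Suppose $z\neq a$. Then $\lambda_s(z)>\lambda_s(a)$ for some $s$, and hence $z_i>a_i$ for all $i\in A_s(a)$, in particular for all $i\in B_s$. By~\eqref{eq:star}, there is $w$ with $r\in E_w$ and $B_w\subset B_s$. If $w$ is exceptional, then $z_{i(w)}>u^w_{i(w)}\geq y_{i(w)}$, which is impossible. If not, then $\lambda_w(a)=0$ and $A_w(a)=B_w$ by~\eqref{eq:EA}. This gives $\lambda_w(z)>0$, although $z$ is free. Therefore $a=\pi(y)$, and we are in case~\ref{exit:b}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}\ref{main:VH}}

List the peaks of all types. By Lemma~\ref{lem:count} there are at most $nh$ of them, and by Theorem~\ref{th:pivot} this takes $(p+n+h)^{O(\delta+1)}$ operations. Form the at most $nh(pn+1)^{2\delta}$ vectors $\pi(y)$ of Proposition~\ref{prop:exit}\ref{exit:b}, and keep those which belong to $\CC$. Let $\Gamma$ consist of the half-spaces $\HH(\sigma^i,\{i\})$, and of all the half-spaces $\HH(a,[n]\setminus Z)$ containing $\CC$ such that $a$ is one of the vectors kept and $1\leq|Z|\leq\delta+1$. These conditions are tested with~\ref{T1} and~\ref{T2}.

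The intersection $\DD$ of the members of $\Gamma$ contains $\CC$. For an exit of either form in Proposition~\ref{prop:exit}, the vector $a+\epsilon\chi_Z$ would violate a member of $\Gamma$. Hence $\DD=\CC$. All the apices lie in $\CC$, so we can delete the redundant half-spaces one at a time using Theorem~\ref{th:AK}\ref{AK:test}, in $O(n|\Gamma|^2)$ operations. Exactly $h$ half-spaces remain.\qed

\medskip
The same ingredients give an analogue of the primal-dual method of Bremner, Fukuda and Marzetta~\cite{BFM98}, in which nothing is assumed about the degeneracy of the input.

\begin{corollary}\label{cor:output}
Let $\DD$ be a real polyhedral cone whose $q$ extreme vectors have degeneracy at most $\delta$. Given $\delta$, any system of $m$ inequalities defining $\DD$, and a finite solution, the extreme vectors can be computed in $(m+n+q)^{O(\delta+1)}$ operations.
\end{corollary}

\begin{proof}
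Start by decomposing the given solution. Let $\CC$ be generated by the extreme vectors found so far, whose degeneracy is at most $\delta$. It suffices to find an exit from $\CC$ into $\DD$ whenever $\CC\neq\DD$. Indeed, an exit provides a vector of $\DD\setminus\CC$, whose decomposition contains a new extreme vector.

For each $r$, list the peaks $b$ of $\CC$ of type $r$, stopping if $\{r\}$ is admissible at $b$ for the system defining $\DD$. In that case $(b,\{r\})$ is an exit. By Lemma~\ref{lem:count}, at most $m$ peaks of each type fail this test. If all the peaks fail it, we thus have the complete list of them, of length at most $mn$. We then test the admissibility of $Z$ at $a$ for all the candidates in Proposition~\ref{prop:exit}\ref{exit:b}, and compute the greatest admissible subset of $[n]\setminus\{i\}$ at each $\sigma^i$. This finds an exit unless $\CC=\DD$.
\end{proof}

\subsection{The particular case of generators in general position}

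When $\delta=0$, no elimination is needed. Call a peak $b$ of type $r$ \emph{proper} if $r$ belongs to at least two of the sets $E_s(b)$.

\begin{theorem}\label{th:generic}
Suppose that $v^1,\dots,v^p$ have degeneracy zero. The half-spaces
\[
\HH(\sigma^i,\{i\})\quad(i\in[n])\qquad\text{and}\qquad\HH(b,[n]\setminus\{r\})\quad(r\in[n],\ b\text{ a proper peak of type }r)
\]
form a non-redundant external representation of $\CC$. They can be listed with polynomial delay, in $O((h+n^2)\,pn^2(p^2+\log h))$ operations in total.
\end{theorem}

\begin{proof}
Let $\DD$ be their intersection, and suppose $\DD\neq\CC$. An exit of the form~\ref{exit:a} is impossible, so Proposition~\ref{prop:exit} gives an exit $(b,\{r\})$, where $b$ is a peak of type $r$. This peak cannot be proper. Let $w$ be the only index with $\lambda_w(b)=0$. By maximality of $b$, the set $\Omega$ is non-empty for each $s$, so $A_w(b)\subset A_s(b)$ for all $s$. Taking $i\in A_w(b)$, we get $b=b_i+\sigma^i$. Then $b+\epsilon\chi_{\{r\}}\notin\HH(\sigma^i,\{i\})$, a contradiction. Hence $\DD=\CC$.

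Next, every proper peak $b$ of type $r$ satisfies
\begin{equation}\label{eq:strict}
b_r-b_i<\sigma^i_r\qquad\text{for all }i\neq r.
\end{equation}
Otherwise $v^s_r-v^s_i\leq b_r-b_i$ for all $s$, so each set $E_s(b)$ containing $r$ would contain $i$, and the type graph would have a cycle of length four.

Let $\eta$ be small. The vector $b+\eta\chi_{\{r\}}$ violates the half-space attached to $b$ and $r$. It satisfies the cornered half-spaces by~\eqref{eq:strict}. It satisfies those attached to other types, because there $r$ is on the left-hand side. It satisfies those attached to the other peaks of type $r$, because distinct peaks are incomparable. Similarly, $\sigma^i-\eta\chi_{\{i\}}$ violates $\HH(\sigma^i,\{i\})$ and satisfies the other cornered half-spaces. If it violated $\HH(b,[n]\setminus\{r\})$, we would have $i\neq r$ and $\sigma^i_r-b_r=\sigma^i_i-b_i$. As $\sigma^i_i=0$, this contradicts~\eqref{eq:strict}. So no half-space is redundant.

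There are at most $n^2$ peaks which are not proper, since we saw that they are translates of the $\sigma^i$. Each peak has at most $pn$ pivots, and each pivot costs $O(p^2n+n\log h)$ operations, including the search among the known peaks.
\end{proof}

\begin{example}
Take $v^1=(0,1,3)$, $v^2=(0,4,1)$ and $v^3=(0,9,4)$, the running example of~\cite{AK13}. With first coordinates normalized to zero, $\sigma^1$, $\sigma^2$ and $\sigma^3$ are $(0,9,4)$, $(0,1,3)$ and $(0,6,1)$. The proper peaks are $(0,4,3)$, of type $1$, and $(0,8,3)$, of type $3$. They contribute the inequalities $\max(x_2-4,x_3-3)\geq x_1$ and $\max(x_1,x_2-8)\geq x_3-3$, and so $h=5$.
\end{example}

\section{Lifts, polar cones and degenerate inputs}\label{sec:limits}

\subsection{Two exponential gaps}

One might hope to obtain the case of general position by enumerating the extreme rays of a lift, or those of the polar cones, and then filtering the result. Neither approach is output-polynomial.

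\begin{example}
Consider the following signed cyclic cone~\cite{AGK11a}, with $n=2d+1$ coordinates numbered $0,\dots,2d$ and $m=3d$ rows:
\[
\max_{i\text{ even}}(ik+x_i)\geq\max_{j\text{ odd}}(jk+x_j)\qquad(k\in[m]).
\]
The matrix $(ik)$ is in general position, by the rearrangement inequality. In the tree of Lemma~\ref{lem:tree}, each row leads away from the root from an odd index to an even one. So all the active rows have the root $r$ as a maximizer. The real numbers $k$ for which $r$ maximizes $ik+x_i$ form an interval, and in its interior $r$ is the only maximizer. Hence at most two rows are active, and $q\leq n(mn+1)^2$.

The natural lift of this cone is defined by $X\geq0$ and $\sum_i(-1)^i\tau^{ik}X_i\geq0$, over a field of real Puiseux series in which $\tau$ is infinitely large. Choose $d$ disjoint pairs $\{k,k+1\}$ in $[m]$. The polynomial $\prod(z-\tau^k)(z-\tau^{k+1})$ has coefficients of alternating signs, is non-negative at $\tau,\dots,\tau^m$, and vanishes at $n-1$ of these points. It therefore gives an extreme ray of the lift. The lift thus has at least $\binom{2d}{d}$ extreme rays.
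\end{example}

\begin{example}
Take $n=2p+1$ coordinates numbered $0,\dots,2p$, and say that $s\in[p]$ \emph{owns} $2s-1$ and $2s$. Choose generators in general position such that $v^s_i$ is within $\eta:=1/10$ of $0$ if $s$ owns $i$, and within $\eta$ of $-i$ otherwise. For each choice of one coordinate $i_s$ owned by each $s$, the inequality
\[
\max_{s\in[p]}\,(v^s_0-v^s_{i_s}+x_{i_s})\geq x_0
\]
is valid, and it is active at $v^s$ with $i_s$ as its only left maximizer. Having such a generator for every term on the left characterizes the non-trivial extreme vectors of the polar cone associated with the coordinate $0$, see~\cite[Section~2.2]{AK13}. This polar therefore has at least $2^p$ extreme vectors.

We claim that $h\leq2n$. Let $b$ be a proper peak of type $r$, and write $b=\bigoplus_s(\mu_s+v^s)$ with each $\mu_s$ maximal. Call $s$ \emph{high} if $E_s(b)$ contains a coordinate not owned by $s$. Comparing the generators at this coordinate gives $\mu_s\geq\max_t\mu_t-2\eta$. It follows that the two coordinates owned by $s$ lie in $E_s(b)$ and in no other $E_t(b)$.

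Suppose that $r\notin E_t(b)$ for some $t$. By maximality of $b$, there is $w$ with $r\in E_w(b)$ and $A_w(b)\subset E_t(b)$. Then $w$ is not high, so $E_w(b)=\{r,i\}$ consists of the two coordinates owned by $w$. As $b$ is proper, $r\in E_s(b)$ for some $s\neq w$. Both $s$ and $t$ are high, so $|\mu_s-\mu_t|\leq2\eta$. Moreover, $\mu_w$ is within $2\eta$ of both $\mu_s-r$ and $\mu_t-i$. Hence $|r-i|\leq6\eta<1$, which is absurd. Thus $r$ belongs to all the sets $E_t(b)$, and $b=\sigma^r$. The claim now follows from Theorem~\ref{th:generic}.
\end{example}

\subsection{The dependence on the degeneracy}

Regard a definite Horn formula as a set of implications $I\to j$, with $I\subset[n]$ and $j\in[n]\setminus I$. Its \emph{models} are the sets $M\subset[n]$ such that $I\subset M$ implies $j\in M$ for each implication. Babin~\cite[Section~7.1]{Bab26} proved that it is $\mathsf{coNP}$-complete to decide whether a given list is the list of characteristic models of such a formula. Equivalently, given a list of models, it is $\mathsf{coNP}$-hard to decide whether every model is an intersection of listed ones. The following statement is a direct translation of his theorem.

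\begin{proposition}
Unless $\mathsf P=\mathsf{NP}$, neither task of Theorem~\ref{th:main} can be solved in output-polynomial time for all integer inputs. Under the exponential time hypothesis, the exponent $O(\delta+1)$ cannot be replaced by $(\delta+2)^{o(1)}$.
\end{proposition}

\begin{proof}
Given a formula and a list of models, add a coordinate $0$, and let $\DD$ be defined by $x_0\leq x_j\leq x_0+1$ for $j\in[n]$, and by $\max_{i\in I\cup\{0\}}x_i\geq x_j$ for each implication. Put $v^M:=\chi_{[n]\setminus M}$. A vector with $x_0=0$ and entries in $[0,1]$ lies in $\DD$ if, and only if, the sets $M_\theta:=\{i\in[n]\mid x_i<\theta\}$ are models for $0<\theta\leq1$. It is then the tropical sum of $v^{[n]}$ and of finitely many vectors $\theta-1+v^{M_\theta}$. So the vectors $v^M$ associated with the models generate $\DD$.

Let $\CC\subset\DD$ be generated by $v^{[n]}$ and the vectors associated with the listed models. We have $v^{M\cap M'}=v^M\oplus v^{M'}$. Conversely, in a tropical combination of these generators equal to $v^M$, all the scalars are non-positive, and $M$ is the intersection of the models whose scalar is zero. Hence $\CC=\DD$ if, and only if, every model is an intersection of listed ones.

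If $\CC=\DD$, then the number of extreme vectors of $\DD$ and the number $h$ for $\CC$ are both polynomial in the size of the instance. Run a hypothetical output-polynomial algorithm for either task during the corresponding polynomial time. If it does not halt, then $\CC\neq\DD$. If it returns the extreme vectors of $\DD$, test whether they lie in $\CC$ using~\ref{T1}. If it returns an external representation of $\CC$, move the apices into $\CC$ by the saturation procedure of~\cite[Section~2.3]{AK13}, and test whether each half-space contains $\DD$ using Theorem~\ref{th:AK}\ref{AK:test}. In all cases Babin's problem is solved in polynomial time.

Finally, the degeneracy is at most the number of entries of the input. With an exponent $(\delta+2)^{o(1)}$, the same procedure would therefore solve instances of size $N$ in time $2^{N^{o(1)}}$.
\end{proof}

We do not know whether the exponent must grow linearly with $\delta$, nor whether the algorithms of Theorem~\ref{th:main} can be made to work in space polynomial in the input alone.

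\begin{thebibliography}{AkGG12}

\bibitem[ABGJ15]{ABGJ15}
X.~Allamigeon, P.~Benchimol, S.~Gaubert, and M.~Joswig.
Tropicalizing the simplex algorithm.
\emph{SIAM J. Discrete Math.}, 29(2):751--795, 2015.

\bibitem[AF92]{AF92}
D.~Avis and K.~Fukuda.
A pivoting algorithm for convex hulls and vertex enumeration of arrangements and polyhedra.
\emph{Discrete Comput. Geom.}, 8:295--313, 1992.

\bibitem[AGG10]{AGG10}
X.~Allamigeon, S.~Gaubert, and \'E.~Goubault.
The tropical double description method.
In \emph{Proceedings of STACS 2010}, volume~5 of \emph{LIPIcs}, pages 47--58, 2010.

\bibitem[AGG13]{AGG13}
X.~Allamigeon, S.~Gaubert, and \'E.~Goubault.
Computing the vertices of tropical polyhedra using directed hypergraphs.
\emph{Discrete Comput. Geom.}, 49(2):247--279, 2013.

\bibitem[AGK11a]{AGK11a}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
The number of extreme points of tropical polyhedra.
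\emph{J. Combin. Theory Ser. A}, 118(1):162--189, 2011.

\bibitem[AGK11b]{AGK11b}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
Tropical polar cones, hypergraph transversals, and mean payoff games.
\emph{Linear Algebra Appl.}, 435(7):1549--1574, 2011.

\bibitem[AK13]{AK13}
X.~Allamigeon and R.~D. Katz.
Minimal external representations of tropical polyhedra.
\emph{J. Combin. Theory Ser. A}, 120(4):907--940, 2013. arXiv:1205.6314.

\bibitem[AkGG12]{AkGG12}
M.~Akian, S.~Gaubert, and A.~Guterman.
Tropical polyhedra are equivalent to mean payoff games.
\emph{Internat. J. Algebra Comput.}, 22(1):1250001, 2012.

\bibitem[Bab26]{Bab26}
M.~Babin.
Completeness of canonical closure representations is coNP-complete.
arXiv:2607.18534, 2026.

\bibitem[BFM98]{BFM98}
D.~Bremner, K.~Fukuda, and A.~Marzetta.
Primal-dual methods for vertex and facet enumeration.
\emph{Discrete Comput. Geom.}, 20:333--357, 1998.

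\bibitem[BH84]{BH84}
P.~Butkovi\v{c} and G.~Heged\"us.
An elimination method for finding all solutions of the system of linear equations over an extremal algebra.
\emph{Ekonom.-Mat. Obzor}, 20:203--215, 1984.

\bibitem[BPS98]{BPS98}
D.~Bayer, I.~Peeva, and B.~Sturmfels.
Monomial resolutions.
\emph{Math. Res. Lett.}, 5:31--46, 1998.

\bibitem[BSS07]{BSS07}
P.~Butkovi\v{c}, H.~Schneider, and S.~Sergeev.
Generators, extremals and bases of max cones.
\emph{Linear Algebra Appl.}, 421:394--406, 2007.

\bibitem[DS04]{DS04}
M.~Develin and B.~Sturmfels.
Tropical convexity.
\emph{Doc. Math.}, 9:1--27, 2004.

\bibitem[DY07]{DY07}
M.~Develin and J.~Yu.
Tropical polytopes and cellular resolutions.
\emph{Experiment. Math.}, 16(3):277--292, 2007.

\bibitem[Dye83]{Dye83}
M.~E. Dyer.
The complexity of vertex enumeration methods.
\emph{Math. Oper. Res.}, 8:381--402, 1983.

\bibitem[GD86]{GD86}
J.-L. Guigues and V.~Duquenne.
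Familles minimales d'implications informatives r\'esultant d'un tableau de donn\'ees binaires.
\emph{Math. Sci. Humaines}, 95:5--18, 1986.

\bibitem[GK07]{GK07}
S.~Gaubert and R.~D. Katz.
The Minkowski theorem for max-plus convex sets.
\emph{Linear Algebra Appl.}, 421:356--369, 2007.

\bibitem[GK11]{GK11}
S.~Gaubert and R.~D. Katz.
Minimal half-spaces and external representation of tropical polyhedra.
\emph{J. Algebraic Combin.}, 33(3):325--348, 2011.

\bibitem[JL20]{JL20}
M.~Joswig and G.~Loho.
Monomial tropical cones for multicriteria optimization.
\emph{SIAM J. Discrete Math.}, 34(2):1172--1191, 2020.

\bibitem[Jos09]{Jos09}
M.~Joswig.
Tropical convex hull computations.
In \emph{Tropical and Idempotent Mathematics}, volume 495 of \emph{Contemp. Math.}, 2009. arXiv:0809.4694.

\bibitem[KLS91]{KLS91}
B.~Korte, L.~Lov\'asz, and R.~Schrader.
\emph{Greedoids}. Springer, 1991.

\bibitem[LXF26]{LXF26}
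T.~Lu, H.~Xiao, and Q.~Fang.
A polynomial algorithm for stochastic mean-payoff games with a fixed number of random positions.
arXiv:2611.35463, 2026.

\bibitem[RGST05]{RGST05}
J.~Richter-Gebert, B.~Sturmfels, and T.~Theobald.
First steps in tropical geometry.
In \emph{Idempotent Mathematics and Mathematical Physics}, volume 377 of \emph{Contemp. Math.}, pages 289--317, 2005.

\end{thebibliography}

\end{document}
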